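# Asymptotic theory of cepstral random fields of increasing order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cepstral models approximate a stationary lattice field by increasing their order, but their likelihood theory keeps the order fixed. We study the exact Gaussian maximum likelihood estimate when the number $p$ of lags in the model may be as large as the sample size $n$, up to a power of $\log n$. The field may be non-Gaussian, of any dimension $d$, and have regression effects. We show that the likelihood has a unique global maximizer and that each cepstral coefficient estimate is asymptotically normal, with the same variance as in a model of fixed order. We also determine when it is correctly centered. The scale coefficient is centered if and only if $p=o(n^{1/2})$. On grids with comparable sides, the other coefficients are centered throughout the range when $d\le2$, while for $d\ge3$ the critical order is $n^{1/2+1/d}$. The edge bias responsible for this threshold is computed explicitly.

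## 1. Introduction

Gridded data arise in imaging, agriculture and the environmental sciences, often with little prior information about their dependence. The cepstral model suits such data, since it expands the log spectrum in a Fourier series and every choice of coefficients gives a valid covariance. It is due to Bloomfield [3] for time series and to Solo [18] for fields.

Likelihood theory for lattice fields goes back to Whittle [21]. Guyon [9] and Dahlhaus and Künsch [7] treated edge effects, Mardia and Marshall [15] regression, and Yao and Brockwell [22] non-Gaussian ARMA fields; Bachoc [1] gives a survey. Recent work covers long memory time series [20] and infill sampling [5]. All of this theory concerns a fixed number of parameters.

Our starting point is Theorem 4.1 of McElroy and Holan [16], a central limit theorem for covariance and regression parameters of planar fields with summable cumulants. For a correctly specified Gaussian cepstral model, it makes the estimates of the nonconstant coefficients asymptotically independent, each with variance $1/n$. That theorem also fixes the order, so it does not say how large a model may be fitted before these standard errors become misleading.

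Results for increasing order are mostly about autoregressions. Berk [2] and Lewis and Reinsel [13] assume $p^3/n\to0$, and Gupta [8] studies least squares spectral estimates on lattices. For independent data, the general theories of Portnoy [17] and He and Shao [10] give asymptotic normality under roughly $p^2/n\to0$. Special structure can overcome this barrier, as in robust regression [12]. We know of no such result for the exact likelihood of a stationary field.

This paper extends the maximum likelihood part of the theorem of [16] to cepstral models with up to $n/(\log n)^A$ lags, in every dimension, and finds the orders at which its conclusion fails. The proof expands the estimate to arbitrarily high degree in the sample covariances. For white noise, a conservation law for lags confines the leading bias of every degree to the scale coefficient. A general spectrum differs from white noise only through the boundary of the grid.

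Several tools are classical. We use cumulant diagrams [4], the second-order bias calculation of Cox and Snell [6], and off-diagonal decay of inverse matrices in the spirit of Jaffard [11]. The edge constant is the derivative of the surface term in the multidimensional Szegő theorem [14]. Prediction across the boundary is also central to the comparison of Gaussian and Whittle likelihoods by Subba Rao and Yang [19].

Sections 2 and 3 describe the model and the estimate. Section 4 states the results, Section 5 discusses misspecification, and Section 6 concludes. The proofs are in the Appendix.

## 2. The cepstral model and its covariance matrices

Let $e_h(\lambda)=e^{-ih\cdot\lambda}$ and $|h|=\sum_i|h_i|$ for $h\in\mathbb Z^d$, and let $\langle\cdot\rangle$ denote the average over $[-\pi,\pi]^d$. We identify a sequence $(\varphi_h)$ with the function $\varphi=\sum_h\varphi_he_h$. Multiplication by $\varphi$ is then the matrix $(\varphi_{s-t})$. Write
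$$\|\varphi\|_A=\sum_h|\varphi_h|,\qquad \|\varphi\|_2^2=\langle|\varphi|^2\rangle,\qquad \|\varphi\|_\infty=\sup_\lambda|\varphi(\lambda)|.$$

The grid is $D=\prod_{i=1}^d\{1,\dots,N_i\}$, with $n=|D|$ and $N_*=\min_iN_i$. Let $Q_B$ restrict a sequence to the set $B$, and put $Q=Q_D$. The covariance matrix of a spectrum $\varphi$ is $\Sigma(\varphi)=Q\varphi Q$. Vectors and matrices indexed by $D$ are extended by zero.

The cepstral model of order $(p_1,\dots,p_d)$ uses the lags
$$J=\prod_i\{-p_i,\dots,p_i\},\qquad p=|J|.$$
We write $kJ$ for the box with half-sides $kp_i$, and set $\Pi=Q_J$ and $\Pi_2=Q_{2J}$. The model spectra are $e^\theta$ with $\theta$ in
$$\Theta_n=\Big\{\theta=\sum_{j\in J}\theta_je_j:\ \theta_j=\theta_{-j}\in\mathbb R,\ \|\theta\|_\infty\le M\Big\}.$$
There are $(p+1)/2$ free parameters. The constant $M$ is arbitrary, and corresponds to the uniform bounds on the spectrum in condition (A2) of [16].

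## 3. Model fitting

We observe $Y=X\widetilde\beta+W$ on $D$. Here $W$ is a mean zero stationary field with spectrum $\widetilde F=e^{\widetilde\theta}$, and $X$ is a nonrandom $n\times L$ matrix of rank $L$, with $L$ fixed. The maximum likelihood estimate (MLE) $(\widehat\theta,\widehat\beta)$ minimizes
$$\ell(\theta,\beta)=\log\det\Sigma(e^\theta)+(Y-X\beta)'\Sigma(e^\theta)^{-1}(Y-X\beta)$$
over $\Theta_n\times\mathbb R^L$. This criterion need not be convex, so locating its global minimum is part of the problem.

The grid, the order and the design vary with $n$, while the law of $W$ is fixed. Two quantities measure the size of the model and its truncation error:
$$\eta=\max_i\frac{p_i+1}{N_i},\qquad \rho=\sum_{j\notin J}|\widetilde\theta_j|.$$

## 4. Theory of inference

### 4.1. Regularity assumptions

**(C1)** $W$ is strictly stationary, has all moments, and for every $r\ge2$
$$\kappa_r=\sum_{t_2,\dots,t_r}|\operatorname{cum}(W_0,W_{t_2},\dots,W_{t_r})|<\infty.$$

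**(C2)** $\sum_j|j|^{2d+1}|\widetilde\theta_j|<\infty$, $\|\widetilde\theta\|_\infty<M$, and $\sqrt n\,(\rho^2+\rho/N_*)\to0$.

**(C3)** One of the following holds for large $n$.

- (a) $\eta\le n^{-\epsilon}$ for some $\epsilon>0$.
- (b) $\kappa_r\le(Cr)^{ar}$ for some $a,C>0$ and all $r$, and $\eta\le(\log n)^{-A}$, where $A$ is a sufficiently large constant depending only on $d$ and $a$.

Condition (C1) is the cumulant condition of [16] without its weights. The growth bound in (C3b) holds for Gaussian fields, and for absolutely summable moving averages of i.i.d. subexponential variables.

The last part of (C2) holds whenever the fitted model contains the truth. Given the first part, it also holds whenever $\min_ip_i\ge n^{1/(4d+2)}$. The sides of the grid need not be comparable, and the orders need not diverge.

### 4.2. Technical results

Put $F=\exp(\Pi\widetilde\theta)$, $\Sigma=\Sigma(F)$ and $P=\Sigma^{-1}QF$. A *word* is a list $\mathbf a=(a_1,\dots,a_r)$ of lags. It has length $r\ge0$ and sum $\bar{\mathbf a}=\sum_ia_i$. Define
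$$A_{\mathbf a}=\Sigma^{-1}\Sigma(Fe_{a_1})\Sigma^{-1}\cdots\Sigma(Fe_{a_r})\Sigma^{-1},\qquad \tau(\mathbf a)=n^{-1}\operatorname{tr}(A_{\mathbf a}\Sigma).$$
A superscript $0$ denotes the value of a quantity when $F\equiv1$. Thus $0\le\tau^0(\mathbf a)\le1$, and $\tau^0(\mathbf a)=0$ unless $\bar{\mathbf a}=0$. Our first result is a trace approximation that is uniform in the lags.

**Lemma 4.1.** *Assume (C2) and $\eta\to0$.*

*(i) As operators for $\|\cdot\|_\infty$, both $\Sigma^{-1}$ and $P$ have norm $O((\log n)^{2d})$.*

*(ii) There is an even summable sequence $\omega\ge0$, independent of $n$, such that for every word of length $r$,*
$$|A_{\mathbf a}(s,t)|\le\omega^{*(r+1)}(s-t-\bar{\mathbf a}),\qquad |\tau(\mathbf a)-\tau^0(\mathbf a)|\le N_*^{-1}\omega^{*r}(\bar{\mathbf a}).$$

*(iii) If $\min_ip_i\to\infty$, then for each fixed $h$,*
$$\frac1p\sum_{k\in J}(\tau-\tau^0)(-k,k+h)=\widetilde\theta_h\sum_{i=1}^d\frac{|h_i|}{N_i}+o(N_*^{-1}).$$

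Let $\varepsilon$ be the white noise obtained by filtering $W$ with $\widetilde F^{-1/2}$, and put
$$V_{jk}=1_{j=k}+1_{j=-k}+\sum_t\operatorname{cum}(\varepsilon_0,\varepsilon_j,\varepsilon_t,\varepsilon_{t+k}).$$

**Theorem 4.1.** *Assume (C1)–(C3). Let $J_0$ be a fixed finite set contained in $J$ for large $n$.*

*(i) With probability tending to one, $\ell$ has a unique global minimizer. Moreover $\|\widehat\theta-\widetilde\theta\|_\infty\to0$ in probability.*

*(ii) There are nonrandom numbers $c_n\sim-(p+1)/(2n)$ and $b_{n,j}=O\big(p/(nN_*)\big)$ such that*
$$\sqrt n\,\big(\widehat\theta_j-\widetilde\theta_j-c_n1_{j=0}-b_{n,j}\big)_{j\in J_0}\Longrightarrow\mathcal N(0,V).\tag{4.1}$$
*The number $c_n$ does not depend on $X$ or on the law of $W$. If $\min_ip_i\to\infty$, then*
$$b_{n,j}=\frac p{2n}\Big\{\widetilde\theta_j\sum_{i=1}^d\frac{|j_i|}{N_i}+o(N_*^{-1})\Big\}.\tag{4.2}$$

*(iii) Let $\Gamma_n=X'\Sigma(\widetilde F)^{-1}X$. For every sequence of designs,*
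$$\Gamma_n^{1/2}(\widehat\beta-\widetilde\beta)=\Gamma_n^{-1/2}X'\Sigma(\widetilde F)^{-1}W+o_P(1).\tag{4.3}$$
*Suppose that $W$ is Gaussian, or that the largest diagonal entry of $X(X'X)^{-1}X'$ tends to zero. Then (4.3) converges to $\mathcal N(0,I_L)$, and every joint subsequential limit of (4.1) and (4.3) is normal. The two vectors are asymptotically independent if the third cumulants of $W$ vanish.*

Call $\widehat\theta_j$ *centered* if $\sqrt n(\widehat\theta_j-\widetilde\theta_j)\Rightarrow\mathcal N(0,V_{jj})$. Multiplying $c_n$ and $b_{n,j}$ by $\sqrt n$ gives the critical orders.

**Corollary 4.1.** *Assume (C1)–(C3) and $\max_iN_i=O(N_*)$.*

*(i) $\widehat\theta_0$ is centered if and only if $p=o(n^{1/2})$.*

*(ii) If $d\le2$, then $\widehat\theta_j$ is centered for every nonzero $j\in J_0$.*

*(iii) If $d\ge3$ and $j\in J_0$ is nonzero, then $\widehat\theta_j$ is centered when $p=o(n^{1/2+1/d})$. This condition is also necessary if $\widetilde\theta_j\ne0$ and $\min_ip_i\to\infty$.*

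**Remark 4.1.** For a Gaussian field and $j\ne0$ we have $V_{jj}=1$. This is the information bound even when all other parameters are known. On a square grid, therefore, fitting almost as many parameters as there are observations has no first-order cost for $\widehat\theta_j$.

**Remark 4.2.** On a cube with $d\ge3$, suppose that $\min_ip_i\to\infty$ and $p/n^{1/2+1/d}\to c<\infty$. For $j\ne0$, the limit of $\sqrt n(\widehat\theta_j-\widetilde\theta_j)$ is then $\mathcal N(c|j|\widetilde\theta_j/2,\,V_{jj})$.

## 5. An example with misspecification

Condition (C2) makes the misspecification vanish, whereas Theorem 4.1 of [16] allows it to persist. For the exact MLE, that statement needs a correction.

Let $W$ be standard Gaussian white noise on an $N\times N$ grid. Fix $0<a<1$ and fit $e^\vartheta|1-ae^{-i\lambda_1}|^{-2}$, with $\vartheta$ in a compact interval around the pseudo-true value $\widetilde\vartheta=\log(1+a^2)$. At $\vartheta=0$, the precision matrix $B$ consists of $N$ tridiagonal blocks with diagonal $(1,1+a^2,\dots,1+a^2,1)$.

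With probability tending to one, $e^{\widehat\vartheta}=N^{-2}W'BW$. This quadratic form has mean $1+a^2-2a^2/N$, and is asymptotically normal about its mean at rate $N$. Hence $N(\widehat\vartheta-\widetilde\vartheta)$ has a normal limit with mean $-2a^2/(1+a^2)$, not zero. The same trace shows that the remainder in Lemma 4.1 of [16] can be of order $N^{-1}$ rather than $N^{-2}$.

## 6. Conclusion

The fixed-order limit law for cepstral coefficients survives far beyond $p=\sqrt n$. In the plane it holds for nearly saturated models, and in higher dimensions it holds until an explicit edge bias reaches the size of the standard error.

The natural final statement would replace (C3) by $\eta\to0$. We have not proved this, because our argument controls the fitted spectrum uniformly and so loses a power of $\log n$. We have also not treated the Whittle estimates or the non-cepstral models of [16], and the smoothness in (C2) is stronger than is assumed there.

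## Appendix: Proofs

### A.1. Proof of Lemma 4.1

*Part (i).* Weighted absolutely summable sequences form a Banach algebra. Hence $|F_h|$ is dominated by a fixed sequence with finite moment of order $2d+1$. Also $F$ is bounded above and away from zero, uniformly in $n$.

For large dyadic $R$, truncate the Fourier series of $F$ at lag $R$. Invert the resulting covariance matrix by $C\log R$ terms of a scaled Neumann series. This gives a matrix $H_R$ within $O(R^{-2d-1})$ of $\Sigma^{-1}$ in spectral norm.

The entry $H_R(s,t)$ is a sum over paths in $D$ that stay within distance $w=CR\log R$ of $s$. It vanishes if $|s-t|>w$, and otherwise depends only on $s-t$ and $(D-s)\cap[-w,w]^d$. The latter set is constant on each of $O(w^d)$ boxes $B$ that partition $D$. Thus $H_{2R}-H_R$ is a combination of $O(w^{2d})$ matrices $Q_Be_hQ$, with coefficients $O(R^{-2d-1})$. The first $H_R$ has the same form.

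Each box projection has norm $O((\log n)^d)$ for $\|\cdot\|_\infty$, by the bound for the Dirichlet kernel. Summing over dyadic $R$ proves (i). The same decomposition bounds $|\Sigma^{-1}(s,t)|$ and $|P(s,t)|$ by $\omega_*(s-t)$, for a fixed even sequence with $\sum_h(1+|h|)\omega_*(h)<\infty$.

*Part (ii).* The bound on $A_{\mathbf a}$ follows by multiplying these entrywise bounds. Write $P=Q+\Omega$. Since $PQ=Q$ and $QP=P$, the entry $\Omega(s,t)$ vanishes unless $s\in D$ and $t\notin D$. Therefore
$$\sum_s|\Omega(s,s+h)|\le(n/N_*)\,|h|\,\omega_*(h).\tag{A.1}$$
Now $n\tau(\mathbf a)=\operatorname{tr}(Pe_{a_1}\cdots Pe_{a_r})$. Replace the factors $P$ by $Q$ one at a time, using (A.1) for $\Omega$ and the entrywise bounds for the other factors. Each replacement costs at most $(n/N_*)\omega^{*r}(\bar{\mathbf a})$, for a suitable $\omega$. Doubling $\omega$ absorbs the factor $r$.

*Part (iii).* By (ii) we may discard the $o(p)$ lags $k$ with $\min_i|k_i|<(\min_ip_i)^{1/2}$. The following estimates are uniform over the remaining $k$. Expanding the trace shows that $n(\tau-\tau^0)(-k,k+h)$ equals
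$$\sum_s\Omega(s,s+h)\{1_D(s+h+k)+1_D(s-k)\}+\sum_{s,g}\Omega(s,s+g)\,\Omega(s+g+k,s+h+k).$$

Fix $g$ in the second sum. A nonzero term requires both $s$ and $s+k$ to lie within a bounded distance of faces of $D$. For large $n$ these faces cannot be parallel, because $|k_i|\to\infty$ and $|k_i|\le\eta N_i$. Only $O(n/N_*^2)$ sites qualify. By (A.1) and dominated convergence, the second sum is $o(n/N_*)$.

In the first sum, $s$ lies within $|h|$ of a face. Discard the $O(\eta n/N_*)$ sites that are also within $p_l+|h|$ of a face in another direction $l$. At every remaining site, exactly one of the two indicators equals one. It remains to evaluate $\sum_s\Omega(s,s+h)$.

The function $Pe_t$ is the orthogonal projection of $e_t$, in $L^2(F\,d\lambda)$, onto the span of $\{e_s:s\in D\}$. Projections onto increasing subspaces converge, and $F\to\widetilde F$ uniformly. So near one face, and at distance at least $\sqrt{N_*}$ from the others, $\Omega(s,s+h)$ differs by a uniform $o(1)$ from its analogue $\Omega_H$ for $\widetilde F$ and a half-space $H$. The sites left out number $o(n/N_*)$.

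Take $H=\{t:t_1\ge0\}$ and $F_+=\exp\sum_{j_1>0}\widetilde\theta_je_j$. Multiplication by $F_+^{\pm1}$ preserves support in $H$, and multiplication by $(\widetilde F/F_+)^{\pm1}$ preserves support in its complement. The projection is therefore $F_+^{-1}Q_HF_+$, and
$$\Omega_H(s,s+h)=\sum_y(F_+^{-1})_y\{1_H(s-y)-1_H(s)\}(F_+)_{-h-y}.$$
Summing over $s_1$ replaces the braces by $-y_1$. Let $\partial$ be the derivation with $\partial e_y=y_1e_y$. The result is the coefficient at $-h$ of $-F_+\partial(F_+^{-1})=\partial\log F_+$, namely $\max(-h_1,0)\widetilde\theta_h$.

The opposite face gives $\max(h_1,0)\widetilde\theta_h$. Each face in direction $i$ has $n/N_i$ sites, which proves (iii). ∎

### A.2. Conventions and a diagram bound

The rest of the Appendix proves Theorem 4.1. Let $A_0$ be a large constant depending only on $d$.

- Under (C3a), take $\Lambda=n^{\epsilon/A_0}$ and $q=\lceil A_0/\epsilon\rceil$.
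- Under (C3b), take $\Lambda=(\log n)^{a+2}$, $q=\lceil\log n\rceil$ and $A=(a+2)A_0$.

Put $\zeta=\eta^{1/4}$. In both cases, for large $n$,
$$\Lambda\ge\max(q,\log n),\qquad \Lambda^q\ge n,\qquad \kappa_r\le\Lambda^r\quad(r\le8q),$$
$$\zeta\le\Lambda^{-A_0/4},\qquad n^{-1}\le N_*^{-1}\le\zeta^4,\qquad p/n\le\zeta^2,\qquad\rho\le\zeta.$$

Write $x\lesssim y$ if $x\le\Lambda^cy$ for large $n$, where $c$ depends only on $d$. The symbol $C_k$ denotes a quantity that is bounded for each fixed $k$ and is at most $\Lambda^{ck}$ for $1\le k\le4q$. An example is the number of partitions of $2k$ objects.

The exponents $c$ do not depend on $A_0$, which is chosen last. Thus any quantity $\lesssim\zeta^{1/2}$ tends to zero, and for $k_0=1,2$,
$$\sum_{k_0<k\le q}C_k\zeta^{k-k_0}=o(1).\tag{A.2}$$

A *factor* is one of the matrices $E_W=WW'-\Sigma$, $W\xi'$, $\xi W'$ or $\xi\tilde\xi'$, where $\xi,\tilde\xi\in\mathbb R^D$ are nonrandom unit vectors. For factors $E_1,\dots,E_K$, the moment–cumulant formula gives
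$$\mathbb E\prod_iE_i(s_i,t_i)=\sum_\pi m_\pi(s,t).$$
Here $\pi$ runs over those partitions of the $2K$ positions whose singletons are exactly the positions occupied by unit vectors. The weight $m_\pi$ is a product over blocks:

- A singleton gives the entry of its vector.
- A block consisting of the two positions of one factor $E_W$, called a *loop*, gives $(\widetilde F-F)_{s_i-t_i}$.
- Any other block gives a joint cumulant of $W$.

**Lemma A.1.** *Let $K\le4q$, and let $I_1,I_2$ be disjoint, possibly empty, subsets of $\{1,\dots,K\}$. Suppose that*
$$|a(s,t)|\le\sum_{h_1,\dots,h_K\in KJ}\Psi\Big((s_i-t_i-h_i)_{i\le K},\ \sum_{i\in I_1}h_i,\ \sum_{i\in I_2}h_i\Big),$$
*where $\Psi\ge0$ has total sum at most $C_K$. Then $n^{-K}\sum_{s,t}|a\,m_\pi|$ is at most:*

*(a) $C_K\zeta^K$ in all cases;*

*(b) $C_Kn^{-1}\zeta^{K-2}$ if there are no singletons, and some block either has at least three positions or has exactly one position from the factors in $I_1$;*

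*(c) $C_Kn^{-2}\zeta^{K-2}$ if each of $I_1$ and $I_2$ contains a factor with a singleton.*

*Proof.* Form the graph whose vertices are the blocks and whose edges are the factors. Fix the arguments of $\Psi$ and the differences between sites within each block. Summing over these at the end costs $C_K$, times $\rho$ for each loop.

Each block now has one free site in $D$. Up to a constant, $h_i$ is the difference of the sites at the ends of edge $i$. Choose a spanning forest, with $f$ edges. All sites are determined by one root site in each component and by the $f$ forest lags. Each lag takes at most $K^dp\le K^dn\zeta^2$ values.

The sums of the $h_i$ over $I_1$ and over $I_2$ are prescribed. If $\varrho$ of these two forms have linearly independent linear parts in the sites, then the forest lags can be chosen in at most $(K^dn\zeta^2)^{f-\varrho}$ ways.

Given the lags, sum the product of the absolute singleton entries of a component over its root. By Cauchy–Schwarz the result is at most $R$, where $R=n$, $\sqrt n$ or $1$ according as the component has zero, one or more singletons. The whole sum is therefore at most
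$$C_K(n\zeta^2)^{-\varrho}\prod_{\text{components}}w,\qquad w=R\,n^{-\gamma}\zeta^{2(k-\gamma)}.$$
Here the component has $k$ edges, $\gamma$ of them outside the forest. A loop is a component by itself and has the extra factor $\rho$, so that $w=\rho\le\zeta$.

Only singletons have degree one, so $\gamma\ge1$ unless the component has at least two singletons. Hence a component with a singleton has $w\le\zeta^{2k}$. Any other component that is not a loop has $k\ge2$ and $w\le\zeta^{2k-2}\le\zeta^k$. If it also has a vertex of degree at least three, then $\gamma\ge2$ and $w\le n^{-1}\zeta^{k-2}$.

Taking $\varrho=0$ proves (a) and the first case of (b). In the second case of (b), the site of the block in question has coefficient $\pm1$ in the first form, so we may take $\varrho=1$. In (c), each of the two singleton sites occurs in its own form only, so $\varrho=2$. At least two edges then lie in components with singletons, and $\prod w\le\zeta^{K+2}$. ∎

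### A.3. A solution of the covariance equations

By reparametrizing $\beta$, we may assume that $X$ has orthonormal columns. For $\delta=\beta-\widetilde\beta$ with $\|\delta\|_2\le\Lambda$, put
$$y=W-X\delta,\qquad E=yy'-\Sigma,\qquad x=n^{-1/2}\Sigma^{-1}y.$$
Let $J^+=\lceil\log n\rceil J$, and let $B=\{t\in D:t+J^+\not\subset D\}$ be the boundary layer. Then $|B|/n\lesssim\eta$.

We claim that, on an event of probability tending to one and for all such $\delta$,
$$\begin{gathered}\|y\|_\infty\lesssim\sqrt n,\qquad\|x\|_\infty\lesssim1,\qquad\|Q_Bx\|_\infty\lesssim\zeta,\\ \|\Pi_2(F|x|^2)-1\|_\infty\lesssim\zeta,\qquad\max_{h\in J^+}\|X'(e_hx)\|_2\lesssim n^{-1/2}.\end{gathered}\tag{A.3}$$

First let $\delta=0$. The $r$th cumulant of a linear form $a'W$ is at most $\kappa_r\|a\|_2^r$ in absolute value, so its $L^{2q}$ norm is $\lesssim\|a\|_2$. For the quadratic expression we have
$$\Pi_2(F|x|^2)=\sum_{h\in2J}\{\tau(-h)+Z_{(-h)}(E_W)\}e_h,\qquad Z_{\mathbf a}(E):=n^{-1}\operatorname{tr}(A_{\mathbf a}E').$$
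The nonrandom part is $1+O(N_*^{-1})$ by Lemma 4.1. At each frequency, the random part has $L^{2q}$ norm $\lesssim\zeta$ by Lemma A.1(a).

By Markov's inequality, each bound in (A.3) thus fails at a given frequency or lag with probability $O(\Lambda^{-2q})=O(n^{-2})$. Bernstein's inequality for trigonometric polynomials reduces each supremum to $O(n)$ frequencies, and a union bound proves the claim for $\delta=0$.

Passing to general $\delta$ changes $x$ by $\lesssim n^{-1/2}$ in $\|\cdot\|_2$. The inequality $\|\varphi\|_\infty\le|\operatorname{supp}\varphi|^{1/2}\|\varphi\|_2$, where the support is that of the sequence, gives the first line of (A.3). It follows that $F|x|^2$ changes by $\lesssim n^{-1/2}$ in $\|\cdot\|_2$, and the second line follows too. All pathwise statements below refer to this event.

For a possibly complex $u$ with lags in $J$, set $\Sigma_u=\Sigma(Fe^u)$ and
$$S(u,E)=\sum_{j\in J}n^{-1}\operatorname{tr}\big\{\Sigma_u^{-1}\Sigma(Fe^ue_{-j})\Sigma_u^{-1}(\Sigma+E-\Sigma_u)\big\}e_j.$$
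For real even $u$, the likelihood equation for $\theta=\Pi\widetilde\theta+u$ is $S(u,E)=0$. With $\Delta(H)=n^{-1}\sum_{s,t}H(s,t)e_{s-t}$, we have
$$S(u,E)=\Pi\big[Fe^u\,\Delta\{\Sigma_u^{-1}(\Sigma+E-\Sigma_u)\Sigma_u^{-1}\}\big].$$

To bound this, define $|H|_\infty=n^{-1}\sup_{\lambda,\lambda'}|\sum_{s,t}H(s,t)e_s(\lambda)e_t(\lambda')|$. Then $\|\Delta(H)\|_\infty\le|H|_\infty$. Also $|A_1HA_2'|_\infty\le\|A_1\|\|A_2\||H|_\infty$, with operator norms taken for $\|\cdot\|_\infty$. Finally,
$$|Q|_\infty=1,\qquad|Q_B|_\infty\lesssim\eta,\qquad|yy'|_\infty\lesssim1.$$
By Lemma 4.1(i) and a Neumann series, $S(\cdot,E)$ and $S(\cdot,0)$ are holomorphic and of size $\lesssim1$ on a ball $\|u\|_\infty\le\Lambda^{-c}$. By Cauchy's estimate, their second derivatives are $\lesssim1$ on the ball of half that radius.

We have $S(0,0)=0$ and, by (A.3), $\|S(0,E)\|_\infty\lesssim\zeta$. Let $v$ be even with lags in $J$, and write $\varphi^\vee(\lambda)=\varphi(-\lambda)$. Differentiation gives
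$$\partial_uS(0,0)v=-\mathcal Iv,\qquad\mathcal Iv:=\Pi[F\Delta(Pv\Sigma^{-1})],$$
$$\partial_uS(0,E)v=\Pi\big[vF|x|^2-Fx^\vee P(vx)-Fx\{P(vx)\}^\vee-vF\Delta(\Sigma^{-1})\big]+\mathcal Iv.$$

Since $P$ fixes sequences supported in $D$, we have $(P-1)vQ=(P-1)vQ_B$. Deleting $P$ from these formulas therefore causes an error $\lesssim\zeta\|v\|_\infty$. In addition,
$$\Delta(vH)=v\Delta(H),\qquad F\Delta(\Sigma^{-1})=\sum_h\tau(-h)e_h=1+O(N_*^{-1}),$$
and $\Pi[vF|x|^2]=\Pi[v\,\Pi_2(F|x|^2)]$. Hence both derivatives equal $-v$, up to an error $\lesssim\zeta\|v\|_\infty$.

The function $S$ is affine in $E$. So for complex $|z|\le\Lambda^4$, the map $u\mapsto u+S(u,zE)$ has Lipschitz constant $\lesssim\zeta^{1/2}$ on the ball of even $u$ with $\|u\|_\infty\le\zeta^{1/2}$. It moves the origin by $\lesssim\zeta$, and is therefore a contraction of that ball.

Its fixed point $u(z)$ satisfies $\|u(z)\|_\infty\lesssim\zeta$. As a uniform limit of iterates, it is holomorphic in $z$, continuous in $\delta$, and real for real $z$. Write $u(z)=\sum_{k\ge1}z^kU_k(E)$. Cauchy's estimate gives $\|U_k\|_\infty\le\Lambda^{-4k}$, so
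$$\widehat u:=u(1)=\sum_{k\le q}U_k(E)+O(n^{-4}).\tag{A.4}$$

### A.4. The terms of the expansion

For a quantity $\alpha$ depending on $F$, put $[\alpha]=|\alpha^0|+N_*|\alpha-\alpha^0|$. This dominates $|\alpha|$, and is subadditive and submultiplicative.

The matrix of $\mathcal I$ is $(\tau(-j,l))_{j,l\in J}$. Its white noise version $\mathcal I^0$ is diagonal, with entries $\prod_i(1-|j_i|/N_i)=1+O(\eta)$. Let $G=\mathcal I^{-1}$. Lemma 4.1(ii) and a Neumann series give, after enlarging $\omega$,
$$[\tau(\mathbf a)]\le\omega^{*r}(\bar{\mathbf a}),\qquad[G(j,l)]\le\omega(j-l).\tag{A.5}$$

**Lemma A.2.** *The $j$th coefficient of $U_k$ is a finite sum*
$$U_{k,j}(E)=\sum\alpha_j(\mathbf a_1,\dots,\mathbf a_k)\prod_{i=1}^kZ_{\mathbf a_i}(E),\tag{A.6}$$
*over words of total length at most $2k-1$ with $\bar{\mathbf a}_i\in kJ$. For even sequences $\omega_k\ge0$ with $\|\omega_k\|_A\le C^k$,*
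$$\sum_{\bar{\mathbf a}_1=h_1,\dots,\bar{\mathbf a}_k=h_k}[\alpha_j]\le\omega_k(j+h_1+\dots+h_k).$$
*Moreover $\alpha_j^0=0$ unless $j+\sum_i\bar{\mathbf a}_i=0$.*

*Proof.* Expand $S_j(u,E)$ in the coefficients of $u$. The monomial $u_{l_1}\cdots u_{l_m}$ is multiplied by a linear combination of terms $\tau(\mathbf a)$ and $Z_{\mathbf a}(E)$. Each word has length at most $m+1$ and sum $l_1+\dots+l_m-j$. The numerical coefficients do not depend on $F$. Their absolute sum is at most $C^{m+1}$, by the scalar majorant $e^{2t}/(2-e^t)^2$.

Compare the coefficients of $z^k$ in $S(u(z),zE)=0$. This expresses $(\mathcal IU_k)_j$ as a sum of terms of two kinds:
$$Z_{\mathbf a}(E)\prod_{i\le m}U_{k_i,l_i}\quad\Big(m\ge0,\ \sum_ik_i=k-1\Big),$$
$$\tau(\mathbf a)\prod_{i\le m}U_{k_i,l_i}\quad\Big(m\ge2,\ \sum_ik_i=k\Big).$$
Apply $G$ and argue by induction. This gives (A.6), the restrictions on the words, and the assertion about $\alpha^0$.

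By (A.5), summing over the intermediate lags bounds terms of the first kind by $\omega*\omega_{k_1}*\dots*\omega_{k_m}$, evaluated at $j+\sum_ih_i$. Terms of the second kind have a further convolution with $\omega^{*(m+1)}$. Define $\omega_k$ as the sum of these bounds, weighted by $C^{m+1}$. The series $\sum_k\|\omega_k\|_Az^k$ is majorized by the solution of
$$t=\frac{C(z+t^2)}{1-Ct},\qquad t(0)=0.$$
This solution is analytic near zero, so $\|\omega_k\|_A\le C^k$. ∎

We use (A.6) to define $U_k$ on the whole probability space. Fix the lengths of the words, which can be done in at most $4^k$ ways, and apply Lemma 4.1(ii). This shows that the multilinear form in (A.6) is $n^{-k}\sum a(s,t)\prod_iE_i(s_i,t_i)$, with an array $a$ satisfying the hypothesis of Lemma A.1. The same holds for a product of two copies, with $I_1$ and $I_2$ indexing the copies.

### A.5. Regression effects

Substitute $E=E_W-W\delta'X'-X\delta W'+X\delta\delta'X'$ in (A.6). Apart from $U_{k,j}(E_W)$, this produces at most $(1+L)^{2k}$ terms. Each is a monomial in $\delta$, bounded by $\Lambda^{2k}$, times the multilinear form evaluated at factors that include a unit vector.

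By Lemma A.1(c), each such form has second moment at most $C_kn^{-2}\zeta^{2k-2}$. Hence
$$\mathbb E\sup_\delta\Big|\sum_{k\le q}\{U_{k,j}(E)-U_{k,j}(E_W)\}\Big|\lesssim n^{-1},\tag{A.7}$$
and this is $o(n^{-1/2})$.

For a column $\xi$ of $X$, write
$$\xi'(\Sigma_{u(z)}^{-1}-\Sigma^{-1})y=\sum_{k\ge1}z^kR_k.$$
Expand $\Sigma_u^{-1}$ and repeat the induction step of Lemma A.2, without $G$. This represents $n^{-1}R_k$ as in that lemma, with $j=0$ and $k+1$ words, the first of which is applied to $\xi y'$.

Lemma A.1(c), with $K=2k+2$, gives $\mathbb E\sup_\delta|R_k|\le C_k\Lambda^{2k+1}\zeta^k$ for $k\le q$. By Cauchy's estimate, the terms with $k>q$ sum to $\lesssim n^{1/2-4}$. Thus
$$\sup_\delta\|X'(\Sigma_{\widehat u}^{-1}-\Sigma^{-1})y\|_2=o_P(1).$$

The continuous map $\delta\mapsto\delta+(X'\Sigma^{-1}X)^{-1}X'\Sigma_{\widehat u}^{-1}y$ is therefore uniformly within $o_P(1)$ of
$$\delta_*=(X'\Sigma^{-1}X)^{-1}X'\Sigma^{-1}W=O_P(1).$$
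With probability tending to one it maps the ball $\|\delta\|_2\le\Lambda$ into itself. Brouwer's theorem gives a fixed point $\widehat\delta=\delta_*+o_P(1)$.

At this point, $\widehat\theta=\Pi\widetilde\theta+\widehat u$ and $\widehat\beta=\widetilde\beta+\widehat\delta$ solve both likelihood equations. We have $\|\widehat\theta-\widetilde\theta\|_\infty\lesssim\zeta$, so $\widehat\theta\in\Theta_n$. Since $\|F-\widetilde F\|_\infty\to0$, (4.3) holds as well.

### A.6. The solution is the global minimizer

Put $\widehat F=e^{\widehat\theta}$, $\widehat\Sigma=\Sigma(\widehat F)$ and $\widehat x=n^{-1/2}\widehat\Sigma^{-1}y$. Then $\|\widehat x-x\|_\infty\lesssim\zeta$, so the three bounds on $x$ in $\|\cdot\|_\infty$ in (A.3) hold for $\widehat x$ too. Also $\widehat x$ belongs to $\mathcal C=\{\psi\in\mathbb R^D:X'\psi=0\}$.

Let $\theta=\widehat\theta+v\in\Theta_n$, so that $\|v\|_\infty\le2M$, and put $\Sigma_1=\Sigma(\widehat Fe^v)$. Choose a basis $(\psi_i)$ that is orthonormal for $\widehat\Sigma$ and diagonalizes $\Sigma_1$. Jensen's inequality and the equation $S=0$ give
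$$\log\frac{\det\Sigma_1}{\det\widehat\Sigma}=\sum_i\log\langle\widehat F|\psi_i|^2e^v\rangle\ge\operatorname{tr}\{\widehat\Sigma^{-1}\Sigma(\widehat Fv)\}=n\langle\widehat F|\widehat x|^2v\rangle.$$
For every $\beta$ and every $\psi\in\mathcal C$,
$$\begin{aligned}n^{-1}(Y-X\beta)'\Sigma_1^{-1}(Y-X\beta)&\ge2\psi'\widehat\Sigma\widehat x-\psi'\Sigma_1\psi\\&=\langle\widehat Fe^{-v}|\widehat x|^2\rangle-\langle\widehat Fe^v|\psi-e^{-v}\widehat x|^2\rangle.\end{aligned}$$
Combining these inequalities, with distance measured in $\|\cdot\|_2$,
$$\frac{\ell(\theta,\beta)-\ell(\widehat\theta,\widehat\beta)}n\ge\langle\widehat F|\widehat x|^2(e^{-v}-1+v)\rangle-e^M\operatorname{dist}^2\big((e^{-v}-1)\widehat x,\mathcal C\big).\tag{A.8}$$

The first term is at least a positive constant times
$$\langle F|\widehat x|^2v^2\rangle=\langle\Pi_2(F|\widehat x|^2)v^2\rangle\ge\tfrac12\|v\|_2^2.$$
For the second term, let $g=\sum_{k=1}^{\lceil\log n\rceil}(-v)^k/k!$. Its lags lie in $J^+$. For large $n$ it satisfies $|g|\le C|v|$ and $|e^{-v}-1-g|\le|v|/n$. By (A.3),
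$$\|(1-Q)(g\widehat x)\|_2\le\|g\|_2\|Q_B\widehat x\|_\infty\lesssim\zeta\|v\|_2,$$
$$\|X'(g\widehat x)\|_2\le\|g\|_A\max_{h\in J^+}\|X'(e_hx)\|_2+\|g\|_2\|\widehat x-x\|_\infty\lesssim\zeta\|v\|_2.$$
The last step uses $\|g\|_A\le|J^+|^{1/2}\|g\|_2$.

The squared distance in (A.8) is thus $\lesssim\zeta^2\|v\|_2^2$, uniformly in $v$. So (A.8) is strictly positive for $v\ne0$. For $v=0$, the criterion is strictly convex in $\beta$. This proves part (i) of the theorem.

### A.7. The nonlinear terms

By (A.4) and (A.7),
$$\widehat\theta_j-\widetilde\theta_j=\sum_{k\le q}U_{k,j}(E_W)+o_P(n^{-1/2}).\tag{A.9}$$

The variance of $U_{k,j}(E_W)$ is a sum over partitions in which some block meets both copies. Lemma A.1(b) applies to each of them and gives $\operatorname{Var}U_{k,j}\le C_kn^{-1}\zeta^{2k-2}$. By (A.2), the terms of (A.9) with $k\ge2$ may be replaced by their means.

In the sum of all the means, partitions with a block of size at least three contribute $O(n^{-1})$, again by Lemma A.1(b). It remains to treat pairings, whose graphs are unions of cycles.

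Write $\widetilde F=F(1+\nu)$. Then $\|\nu\|_A\le2\rho$. Since $\log(1+\nu)$ has no lags in $J$, we also have $|\nu_j|\le\rho^2$ for $j\in J$. Each pair carries the matrix $\Sigma+\sum_l\nu_l\Sigma(Fe_l)$, except that a loop carries only the second part.

Expand these sums. A term with $c$ cycles, loops included, in which $m$ pairs carry the second part, has the form
$$\Phi=n^{c-k}\sum_{\mathbf a_1,\dots,\mathbf a_k}\alpha_j(\mathbf a_1,\dots,\mathbf a_k)\sum_{l_1,\dots,l_m}\nu_{l_1}\cdots\nu_{l_m}\prod_{\text{cycles}}\tau(\mathbf w).$$
Here $\mathbf w$ concatenates the words and the letters $l_i$ around a cycle. A word traversed backwards is reversed and negated. There are at most $C_k$ such terms. Every cycle other than a loop has at least two edges, so $2(k-c)+m\ge k$.

Define $\Phi^0$ by taking $F\equiv1$ while keeping $\nu$. Fix the word lengths, put $h_i=\bar{\mathbf a}_i$, and use (A.5) and Lemma A.2. In each cycle, sum the bound for $[\tau(\mathbf w)]$ over one of its $h_i$. Each of the other $k-c$ lags takes at most $k^dp$ values. Therefore
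$$|\Phi^0|+N_*|\Phi-\Phi^0|\le C_k(p/n)^{k-c}\rho^m.\tag{A.10}$$

A nonzero summand of $\Phi^0$ requires $j+\sum_ih_i=0$, and also $\bar{\mathbf w}=0$ for each cycle. There are two cases.

- If some cycle traverses words in both directions, these $c+1$ equations in the $h_i$ are linearly independent. One more lag is then determined, and
$$|\Phi^0|\le C_kn^{-1}(p/n)^{k-c-1}\rho^m\le C_kn^{-1}\zeta^{k-2}.$$
- Otherwise the equations force $j=0$ when $m=0$, and $l_1=\pm j$ when $m=1$. In the latter case $|\Phi^0|\le C_k\rho^2\zeta^{k-1}$.

By (A.2) and (A.10), the terms with $m\ge2$ sum to $O(\rho^2)$. Those with $m=1$ sum to $O(\rho/N_*+\rho^2+n^{-1})$. Both sums are $o(n^{-1/2})$ by (C2).

Summing over the terms with $m=0$ and $k\le q$, define
$$b_{n,j}=\sum(\Phi-\Phi^0),\qquad c_n=\sum\Phi^0\ \text{ at }j=0.$$
For $j\ne0$, the two cases above give $\sum\Phi^0=O(n^{-1})$. We have shown that
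$$\widehat\theta_j-\widetilde\theta_j=U_{1,j}(E_W)-\mathbb EU_{1,j}(E_W)+c_n1_{j=0}+b_{n,j}+o_P(n^{-1/2}).\tag{A.11}$$

The definition of $c_n$ involves only $D$, $J$ and $q$. By (A.10) and (A.2), the degrees $k\ge3$ contribute $o(p/n)$ to $c_n$ and $o(p/(nN_*))$ to $b_{n,j}$. Degree one contributes nothing.

### A.8. The bias of degree two

The terms with $m=0$ and $k=2$ add up to $\mathbb EU_{2,j}$, computed for Gaussian $W$ with covariance $\Sigma$. Put
$$T(\varphi)=\Sigma^{-1/2}\Sigma(F\varphi)\Sigma^{-1/2},\qquad\bar E=\Sigma^{-1/2}E_W\Sigma^{-1/2}.$$
The equation of degree one says that $T(U_1)$ is the Hilbert–Schmidt projection of $\bar E$ onto the matrices $T(v)$, for real even $v$ with lags in $J$. The covariance of $\bar E$ is twice the identity on symmetric matrices. Hence $\bar E-T(U_1)$ is uncorrelated with $U_1$.

The equation of degree two reads
$$n(\mathcal IU_2)_j=\operatorname{tr}\big[H_j\{\bar E-T(U_1)\}\big]-\tfrac12\operatorname{tr}\{T(e_{-j})T(U_1^2)\},$$
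where $H_j=T(U_1e_{-j})-T(U_1)T(e_{-j})-T(e_{-j})T(U_1)$. Since $H_j$ is linear in $U_1$, the first trace has mean zero. Thus
$$\mathbb EU_2=-\tfrac12\mathcal R\sigma,\qquad\sigma=\mathbb EU_1^2,\qquad\mathcal R(j,l)=\sum_{k\in J}G(j,k)\tau(-k,l).$$
Set $G=0$ outside $J\times J$. From $\operatorname{Cov}(U_{1,k},U_{1,l})=n^{-1}\{G(k,l)+G(k,-l)\}$ we obtain
$$\sigma_h=n^{-1}\sum_k\{G(k,k-h)+G(k,h-k)\}.\tag{A.12}$$

Consequently $\sigma_0^0\sim(p+1)/n$, and the other coefficients of $\sigma^0$ are $O(n^{-1})$. Since $\mathcal R^0=\Pi$, this gives $c_n\sim-(p+1)/(2n)$.

By (A.5), $\sigma_h-\sigma_h^0=O(p/(nN_*))$ uniformly in $h$. The matrix $\mathcal R-\mathcal R^0$ annihilates constant functions, and its rows have absolute sum $O(N_*^{-1})$. Hence
$$(\mathcal R\sigma-\mathcal R^0\sigma^0)_j=\sigma_j-\sigma_j^0+O\Big(\frac p{nN_*^2}+\frac1{nN_*}\Big).$$
This proves $b_{n,j}=O(p/(nN_*))$.

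Now suppose that $\min_ip_i\to\infty$. The second sum in (A.12) contributes only $O(1/(nN_*))$ to $\sigma_j-\sigma_j^0$, because $\sum_k\omega(2k-j)<\infty$. In the first sum, all but $o(p)$ lags $k\in J$ satisfy $k-j\in J$. For these, the Neumann series gives
$$(G-G^0)(k,k-j)=-(\tau-\tau^0)(-k,k-j)+O(\eta/N_*).$$
Lemma 4.1(iii) now yields (4.2).

### A.9. The central limit theorem

We have $U_{1,j}=\sum_lG(j,l)Z_{(-l)}$, with $\sum_l|G(j,l)-1_{j=l}|=O(\eta)$. Also $A_{(-j)}=Pe_{-j}PF^{-1}Q$, and $\|P-Q\|_{\mathrm{HS}}^2=O(n/N_*)$ by (A.1). The matrix $Qe_{-j}(1-Q)$ has rank $O(n/N_*)$. Therefore
$$\Big\|\sum_lG(j,l)A_{(-l)}-\Sigma(e_{-j}/\widetilde F)\Big\|_{\mathrm{HS}}^2=o(n).$$
For any $H$ we have $\operatorname{Var}(W'HW)\le(2\kappa_2^2+\kappa_4)\|H\|_{\mathrm{HS}}^2$. By (A.11), the $j$th entry of (4.1) thus differs by $o_P(1)$ from the centered version of
$$n^{-1/2}W'\Sigma(e_j/\widetilde F)W.$$
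The coefficients of $1/\widetilde F$ are absolutely summable. By (C1) and dominated convergence, the covariances of these forms converge to $V_{jk}$.

Up to $o_P(1)$, the entries of (4.3) are linear forms $a'W$, with $a=\Sigma^{-1}Xw$ and $\|w\|_2=O(1)$. These satisfy $\|a\|_2=O(1)$. Let $a_*$ be their largest absolute entry. Under the leverage condition, $a_*\to0$ by Lemma 4.1(ii).

Consider a joint cumulant of $k$ of the quadratic forms and $l$ of the linear forms. By the product formula for cumulants [4, Theorem 2.3.2], it is a finite sum over connected diagrams. In each diagram the differences between sites have summable weights, which leaves one free site. The cumulant is therefore
$$O(n^{1-k/2})\ \text{ if }l=0,\qquad O(n^{(1-k)/2})\ \text{ if }l=1,\qquad O(n^{-k/2}a_*^{\,l-2})\ \text{ if }l\ge2.$$

All cumulants with $k+l\ge3$ and $k\ge1$ tend to zero. Those with $k=0$ and $l\ge3$ tend to zero under the leverage condition, and vanish if $W$ is Gaussian. This proves (4.1) and the normal limits in part (iii). Finally, the covariance of a quadratic form and a linear form is linear in the third cumulants of $W$, which gives the independence assertion. ∎

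## References

[1] Bachoc, F. (2020). Asymptotic analysis of maximum likelihood estimation of covariance parameters for Gaussian processes: an introduction with proofs. arXiv:2009.07002.

[2] Berk, K. N. (1974). Consistent autoregressive spectral estimates. *Ann. Statist.* **2** 489–502.

[3] Bloomfield, P. (1973). An exponential model for the spectrum of a scalar time series. *Biometrika* **60** 217–226.

[4] Brillinger, D. R. (2001). *Time Series: Data Analysis and Theory.* SIAM, Philadelphia.

[5] Castruccio, S. (2026). Efficient estimation for Gaussian fields under infill asymptotics: a unified theory. arXiv:2612.19977.

[6] Cox, D. R. and Snell, E. J. (1968). A general definition of residuals. *J. Roy. Statist. Soc. Ser. B* **30** 248–275.

[7] Dahlhaus, R. and Künsch, H. (1987). Edge effects and efficient parameter estimation for stationary random fields. *Biometrika* **74** 877–882.

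[8] Gupta, A. (2018). Autoregressive spatial spectral estimates. *J. Econometrics* **203** 80–95.

[9] Guyon, X. (1982). Parameter estimation for a stationary process on a $d$-dimensional lattice. *Biometrika* **69** 95–105.

[10] He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions. *J. Multivariate Anal.* **73** 120–135.

[11] Jaffard, S. (1990). Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **7** 461–476.

[12] Lei, L., Bickel, P. J. and El Karoui, N. (2018). Asymptotics for high dimensional regression M-estimates: fixed design results. *Probab. Theory Related Fields* **172** 983–1079.

[13] Lewis, R. and Reinsel, G. C. (1985). Prediction of multivariate time series by autoregressive model fitting. *J. Multivariate Anal.* **16** 393–411.

[14] Linnik, I. Yu. (1975). A multidimensional analog of a limit theorem of G. Szegő. *Math. USSR Izv.* **9** 1323–1332.

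[15] Mardia, K. V. and Marshall, R. J. (1984). Maximum likelihood estimation of models for residual covariance in spatial regression. *Biometrika* **71** 135–146.

[16] McElroy, T. S. and Holan, S. H. (2014). Asymptotic theory of cepstral random fields. *Ann. Statist.* **42** 64–86.

[17] Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* **16** 356–366.

[18] Solo, V. (1986). Modeling of two-dimensional random fields by parametric cepstrum. *IEEE Trans. Inform. Theory* **32** 743–750.

[19] Subba Rao, S. and Yang, J. (2021). Reconciling the Gaussian and Whittle likelihood with an application to estimation in the frequency domain. *Ann. Statist.* **49** 2774–2802.

[20] Takabatake, T., Yu, J. and Zhang, C. (2025). Optimal estimation for general Gaussian processes. arXiv:2509.04987.

[21] Whittle, P. (1954). On stationary processes in the plane. *Biometrika* **41** 434–449.

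[22] Yao, Q. and Brockwell, P. J. (2006). Gaussian maximum likelihood estimation for ARMA models II: spatial processes. *Bernoulli* **12** 403–429.
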